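# Short proofs of Lorenz's theorems on multiplicative invariants and semigroup algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenz, following Farkas, proved that the multiplicative invariants of a finite reflection group form an explicit semigroup algebra. We prove this by one induction on an integer degree, carried out inside the given Laurent polynomial ring. Lorenz also proved that fixed point free actions of rank at least two never give semigroup algebras. We prove this by counting points over finite fields, which also removes his hypothesis on the characteristic.

## 1. Statements

Let $A$ be a free abelian group of finite rank and let $G\subseteq \mathrm{GL}(A)$ be a finite group. The group algebra $k[A]$ has basis $x^a$ ($a\in A$), and $G$ acts by $gx^a=x^{ga}$. As in [L1], a *semigroup algebra* is a $k$-algebra isomorphic to $k[M]$ for a commutative monoid $M$.

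Give $V=A\otimes\mathbb Q$ a $G$-invariant inner product. An element $s\in G$ is a *reflection* if $1-s$ has rank one. Its *roots* are the two generators $\pm\alpha$ of $\{a\in A: sa=-a\}$, and we write $s=s_\alpha$. Thus
$$s_\alpha v=v-\langle v,\alpha\rangle\alpha,\qquad \langle v,\alpha\rangle=\frac{2(v,\alpha)}{(\alpha,\alpha)}.$$
For $a\in A$ the number $\langle a,\alpha\rangle$ is an integer, because $a-s_\alpha a\in A\cap\mathbb Q\alpha=\mathbb Z\alpha$. The group $G$ permutes the roots, and $gs_\alpha g^{-1}=s_{g\alpha}$.

A *base* is a linearly independent set $\Delta$ of roots such that every root is a combination of $\Delta$ with all coefficients $\ge0$ (a *positive* root) or all coefficients $\le 0$. Let $\pi$ be the orthogonal projection of $V$ onto $\mathbb Q\Delta$. The *fundamental weights* $\lambda_\alpha\in\mathbb Q\Delta$ are defined by $\langle\lambda_\alpha,\beta\rangle=\delta_{\alpha\beta}$ for $\alpha,\beta\in\Delta$. Put
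$$\Lambda_+=\sum_{\alpha\in\Delta}\mathbb Z_{\ge0}\lambda_\alpha,\qquad A_+=\{a\in A:\langle a,\alpha\rangle\ge0\text{ for all }\alpha\in\Delta\}.$$

**Theorem 1.** *Let $G$ be generated by reflections, let $\Delta$ be any base, and let $k$ be any commutative ring. For $\alpha\in\Delta$ put*
$$u_\alpha=\sum_{\mu\in G\lambda_\alpha}x^{\mu-\lambda_\alpha}.$$
*Then $u_\alpha\in k[A]$, and*
$$\theta:k[A_+]\longrightarrow k[A]^G,\qquad x^a\longmapsto x^a\prod_{\alpha\in\Delta}u_\alpha^{\langle a,\alpha\rangle}$$
*is an isomorphism of $k$-algebras. Moreover, $A_+\cong A^G\times(\pi(A)\cap\Lambda_+)$.*

**Theorem 2.** *Let $k$ be any field. Suppose that $\bar A=A/A^G$ has rank at least $2$ and that no $g\ne1$ in $G$ fixes a nonzero element of $\bar A$. Then $k[A]^G$ is not a semigroup algebra. In particular, this conclusion holds whenever $G$ has odd prime order.*

### Earlier proofs

Theorem 1 is implicit in the work of Farkas [F]. It is [L1, Theorem 3.3] over a field and [L2, Theorem 6.1.1] over $\mathbb Z$. The most economical complete proof I know is that of Crowley, Gong and Simpson [CGS, §§2–3], who also extend the theorem to saturated submonoids of $A$. Both [L1] and [CGS] proceed in three stages:

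1. Enlarge $A$ to the direct sum of the weight lattice and a group with trivial action.
2. Apply Bourbaki's theorem [B, VI.3.4] that the invariants of the weight lattice form a polynomial ring. Lorenz quotes this. The proof in [CGS] uses the basis of orbit sums indexed by dominant weights, triangularity for the dominance order, and finiteness of the set of dominant weights below a given one.
3. Descend to $A$ by a separate argument on supports.

Leading terms of these invariants were studied by Reichstein [R] in connection with SAGBI bases. Tesemma [T] related that work to Lorenz's theorem.

Theorem 2 is [L1, Theorem 4.3], where it is assumed that $\operatorname{char}k\nmid |G|$. That proof reduces to the case $A^G=0$ and computes cotangent representations. It then finds the singular locus using Serre's regularity criterion, and lets a torus act on that locus.

### What is new

The isomorphism in Theorem 1 is Lorenz's, and cancelling leading terms is the classical method for symmetric polynomials, also used by Bourbaki. The simplification comes from two changes.

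- Each fundamental orbit sum is divided by its leading monomial. The result $u_\alpha$ already lies in $k[A]$, so stages 1 and 3 disappear.
- We cancel the whole top component for an integer grading in which every nonzero invariant has degree $\ge0$. This replaces stage 2 and needs no orbit-sum basis, induction over a partial order, or finiteness lemma.

Bourbaki's theorem becomes a special case of the argument. The only input is the textbook lemma below, which also underlies the earlier proofs. We prove it in §3, so the proof of Theorem 1 uses nothing beyond linear algebra.

The proof of Theorem 2 compares one coefficient in two point counts. It needs no singularity theory and no reduction to $A^G=0$, and it works in every characteristic. The two counts are standard, but I have not seen them applied to this problem.

## 2. Proof of Theorem 1

In §§2–3, $G$ is generated by reflections.

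**Lemma.**

1. *A base $\Delta$ exists.*
2. *For any base $\Delta$, the reflections $s_\alpha$ with $\alpha\in\Delta$ generate $G$.*
3. *For $\lambda\in\Lambda_+$ and $g\in G$, the vector $\lambda-g\lambda$ is a nonnegative integer combination of positive roots.*

Since $G$ is generated by reflections, $V^G$ is the orthogonal complement of the span of the roots. So $V=V^G\oplus\mathbb Q\Delta$. Choose a linear form $h:V\to\mathbb Q$ that is zero on $V^G$ and positive on $\Delta$, and scale it so that $h(A)\subseteq\mathbb Z$.

Grade $k[A]$ by $\deg x^a=h(a)$. For $f\ne0$, let $\operatorname{top}f$ be its nonzero homogeneous component of highest degree, and call that degree $\deg f$.

**The map is well defined and injective.** By part 3 of the Lemma, $u_\alpha$ lies in $k[A]$ and equals $1$ plus terms of negative degree. The exponents $\langle a,\alpha\rangle$ are additive in $a$, so $\theta$ is an algebra homomorphism $k[A_+]\to k[A]$. Since $\theta(x^a)$ equals $x^a$ plus terms of lower degree,
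$$\operatorname{top}\theta(p)=\operatorname{top}p\qquad\text{for all nonzero }p\in k[A_+].\tag{1}$$
In particular, $\theta$ is injective.

**The image is invariant.** Let $\alpha,\beta\in\Delta$. The reflection $s_\beta$ permutes $G\lambda_\alpha$ and sends $\lambda_\alpha$ to $\lambda_\alpha-\delta_{\alpha\beta}\beta$. Hence it multiplies $u_\beta$ by $x^\beta$ and fixes every other $u_\alpha$. It multiplies $x^a$ by $x^{-\langle a,\beta\rangle\beta}$. These factors cancel in $\theta(x^a)$, which is therefore $G$-invariant by part 2 of the Lemma.

**Every invariant is in the image.** Let $f\neq0$ be invariant, and let $x^a$ occur in $\operatorname{top}f$. Every $x^{ga}$ occurs in $f$, so
$$h(ga)\le h(a)=\deg f\qquad(g\in G).\tag{2}$$
Summing (2) over $G$ gives $\deg f\ge0$, because $h$ vanishes on the fixed vector $\sum_g ga$. Taking $g=s_\alpha$ in (2) gives $\langle a,\alpha\rangle\ge0$ for every $\alpha\in\Delta$. Thus $\operatorname{top}f\in k[A_+]$.

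By (1), the invariant $f-\theta(\operatorname{top}f)$ is zero or has smaller degree than $f$. Induction on the nonnegative integer $\deg f$ shows that $f$ lies in the image of $\theta$.

**The monoid.** We have $\pi(a)=\sum_\alpha\langle a,\alpha\rangle\lambda_\alpha$, so $A_+=A\cap\pi^{-1}(\Lambda_+)$. The surjection $\pi:A\to\pi(A)$ has kernel $A^G$, and it splits because $\pi(A)$ is free. The resulting isomorphism $A\cong A^G\times\pi(A)$ carries $A_+$ onto $A^G\times(\pi(A)\cap\Lambda_+)$. ∎

## 3. Proof of the Lemma

These are the standard arguments (see [H, Chapter 1]), included for completeness.

**Part 1.** Choose a linear form $e$ that vanishes on no root. Let $C$ be the convex cone generated by the roots with $e>0$, and let $\Delta$ be a minimal set of such roots generating $C$.

No $\alpha\in\Delta$ is a sum $y+z$ with $y,z\in C$ and $y\notin\mathbb Q\alpha$. Otherwise $\alpha=b\alpha+w$, where $w\neq0$ is a nonnegative combination of $\Delta\setminus\{\alpha\}$. Applying $e$ gives $b<1$, so $\alpha$ is redundant.

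Suppose that $\alpha\ne\beta$ in $\Delta$ and $c=\langle\beta,\alpha\rangle>0$. The root $\gamma=s_\alpha\beta=\beta-c\alpha$ lies in $C$ or in $-C$. Then $\beta=c\alpha+\gamma$ or $\alpha=\beta/c+(-\gamma)/c$ is a sum of the forbidden kind. Hence $(\alpha,\beta)\le0$.

A linear relation on $\Delta$ can be written as $v=\sum_{\alpha\in I}c_\alpha\alpha=\sum_{\beta\in J}c_\beta\beta$, with $I,J$ disjoint and all coefficients positive. Then $(v,v)\le0$, so $v=0$, and applying $e$ gives $I=J=\varnothing$. Thus $\Delta$ is a base.

**Part 2.** For any base $\Delta$ we have:

$(*)$ *If $\alpha\in\Delta$, then $\alpha$ is the only positive root that $s_\alpha$ makes negative.*

Indeed, any other positive root has a positive coefficient on some element of $\Delta\setminus\{\alpha\}$, and $s_\alpha$ does not change that coefficient.

Let $W$ be the group generated by the $s_\alpha$ with $\alpha\in\Delta$, and let $\beta$ be a positive root. Choose a positive root $\gamma\in W\beta$ with $h(\gamma)$ least. Since $(\gamma,\gamma)>0$, some $\alpha\in\Delta$ has $(\gamma,\alpha)>0$. Then $h(s_\alpha\gamma)<h(\gamma)$, so $s_\alpha\gamma$ is negative, and $\gamma=\alpha$ by $(*)$. Hence $s_\beta$ is $W$-conjugate to $s_\alpha$ and lies in $W$. So $W=G$.

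**Part 3.** Write $g=s_1\cdots s_m$ with $s_j=s_{\alpha_j}$, $\alpha_j\in\Delta$, and $m$ least. Telescoping gives
$$\lambda-g\lambda=\sum_{j=1}^m\langle\lambda,\alpha_j\rangle\, s_1\cdots s_{j-1}\alpha_j.$$
It suffices to show that each root $s_1\cdots s_{j-1}\alpha_j$ is positive. If one is negative, there is an $i<j$ such that, for $w=s_{i+1}\cdots s_{j-1}$, the root $w\alpha_j$ is positive and $s_iw\alpha_j$ is negative. By $(*)$, $w\alpha_j=\alpha_i$. Hence $s_iws_j=w$, which shortens the word for $g$, a contradiction. ∎

## 4. Proof of Theorem 2

Now $G$ is any finite subgroup of $\mathrm{GL}(A)$. We prove a general necessary condition.

**Proposition.** *If $k[A]^G$ is a semigroup algebra for some field $k$, then the lowest-order nonzero coefficient of the polynomial*
$$P(X)=\frac1{|G|}\sum_{g\in G}\det(X+1-g)$$
*equals $1$.*

We use three basic facts of commutative algebra [AM, Exercises 7.5, 7.6, 5.2 and 5.12]:

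- The ring $R=\mathbb Z[A]^G$ is finitely generated (Noether).
- A field that is finitely generated as a ring is finite.
- Every homomorphism from $R$ to an algebraically closed field extends to the integral extension $\mathbb Z[A]$.

Also, $B[A]^G=B\otimes R$ for every commutative ring $B$, since both have the orbit sums as a basis.

*Proof.* Suppose $k[A]^G\cong k[M]$. Then $k[M]$ is a finitely generated domain. So $M$ is finitely generated and cancellative, and its group of fractions is torsion-free. We regard $M$ as a submonoid of a lattice.

**Passing to finite fields.** Take finite generating sets of $R$ and $M$. Let $B\subseteq k$ be the ring generated by the coefficients of their images under the isomorphism and its inverse. The isomorphism restricts to an isomorphism $B\otimes R\cong B[M]$ of $B$-algebras. The quotient of $B$ by a maximal ideal is a finite field. For each of its infinitely many finite extensions $\mathbb F_q$, the rings $R$ and $\mathbb Z[M]$ therefore have equally many homomorphisms to $\mathbb F_q$.

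**The count for $R$.** Let $K=\overline{\mathbb F}_q$. Every homomorphism $R\to K$ is evaluation at some $t\in\operatorname{Hom}(A,K^\times)$, and it depends only on the $G$-orbit of $t$. Distinct orbits give distinct homomorphisms: if $f\in K[A]$ is $0$ on one orbit and $1$ on the other, so is $\prod_g gf\in K\otimes R$.

For $f\in R$ we have $f(t)^q=f(t^q)$. So evaluation at $t$ takes values in $\mathbb F_q$ exactly when $t^q=t\circ g$ for some $g\in G$. Each such orbit accounts for exactly $|G|$ pairs $(t,g)$ satisfying this equation.

For fixed $g$, the solutions $t$ are the characters of $A/(q-g)A$. The integer $\det(q-g)$ is positive, because $g$ has no real eigenvalue greater than $1$, and it is $\equiv\pm1\pmod q$. So this group has order $\det(q-g)$, prime to $q$, and has exactly that many characters. Hence $R$ has $P(q-1)$ homomorphisms to $\mathbb F_q$.

**The count for $M$.** A *face* of $M$ is a submonoid $F$ such that $a,b\in M$ and $a+b\in F$ imply $a,b\in F$. There are finitely many faces, since each is generated by the generators of $M$ that it contains.

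A monoid homomorphism $M\to(\mathbb F_q,\cdot)$ amounts to a face $F$, the set where it is nonzero, together with a homomorphism $\mathbb ZF\to\mathbb F_q^\times$. So $\mathbb Z[M]$ has $\sum_F(q-1)^{\operatorname{rank}\mathbb ZF}$ homomorphisms to $\mathbb F_q$.

**Comparison.** The counts agree for infinitely many $q$, so
$$P(X)=\sum_F X^{\operatorname{rank}\mathbb ZF}.$$
The group $U$ of units of $M$ is a face contained in every face. If a face $F$ has the same rank as $U$, then each $a\in F$ has a positive multiple in $U$, so $a\in U$. Thus $U$ is the only face of least rank. ∎

*Proof of Theorem 2.* Let $d=\operatorname{rank}A^G$ and $n=\operatorname{rank}\bar A\ge2$. Write $\bar g$ for the action of $g$ on the lattice $\bar A$. Since $\det(X+1-g)=X^d\det(X+1-\bar g)$, the polynomial $P$ is divisible by $X^d$, and the coefficient of $X^d$ is
$$c=\frac1{|G|}\sum_{g\ne1}\det(1-\bar g).$$
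Each summand is a positive integer, because $\bar g$ has no real eigenvalue $\ge1$.

As $\bar A\neq 0$, the group $G$ contains an element $g$ of some prime order $p$. The characteristic polynomial of $\bar g$ is $(1+Y+\dots+Y^{p-1})^m$, where $m(p-1)=n\ge2$. The corresponding summand is $p^m\ge3$. Therefore
$$c\ge\frac{(|G|-2)+3}{|G|}>1,$$
and the Proposition shows that $k[A]^G$ is not a semigroup algebra.

Finally, suppose $G$ has odd prime order $p$. Every $g\ne1$ generates $G$, so all its eigenvalues on $V/V^G\neq0$ are primitive $p$th roots of unity. Hence the action on $\bar A$ is fixed point free and $n\ge p-1\ge2$. ∎

The count for $R$ is the averaging argument familiar from Steinberg's enumeration of semisimple conjugacy classes [S]. The count for $M$ is the orbit decomposition of an affine toric variety. Lorenz's proof also uses $\det(1-g)$ for an element of prime order.

## 5. Remarks

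These remarks show that the shorter proofs retain the additional information given by the earlier ones.

**Explicit invariants.** Write $\sigma(\lambda)=\sum_{\mu\in G\lambda}x^\mu$. In $k[V]$ we have
$$\theta(x^a)=x^{a-\pi(a)}\prod_{\alpha\in\Delta}\sigma(\lambda_\alpha)^{\langle a,\alpha\rangle}.$$
So $\theta$ yields the fundamental invariants of [L1, §3.4]. When $A$ is the weight lattice, this is Bourbaki's theorem.

**Submonoids.** Let $G$ be generated by reflections, and let $S$ be the set of points of $A$ in a $G$-stable convex cone of $A\otimes\mathbb R$. The induction of §2 also gives the theorem of [CGS] that $k[S\cap A_+]\cong k[S]^G$. The only additional point is that each exponent $b$ of $\theta(x^a)$ lies in the convex hull of $Ga$.

If it did not, some $y$ would satisfy $(y,b)>(y,ga)$ for all $g$. Moving $y$ and $b$ by the same element of $G$, we may assume that $y$ maximizes $h$ on its orbit, so $(y,\alpha)\ge0$ for all $\alpha\in\Delta$. But $a-b$ is a nonnegative combination of positive roots, so $(y,b)\le(y,a)$, a contradiction.

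**Even sign changes.** The group of even sign changes on $\mathbb Z^n$, $n\ge2$, requires a separate analysis of singularities in [L1, §4.4]. For this group $P(X)=(X+1)^n+(-1)^n$. The lowest-order nonzero coefficient is $2$ for even $n$ and $n$ for odd $n$, so the Proposition shows at once that its invariants are not a semigroup algebra.
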